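# Excited states of NLS are not linearly stable: a proof by the minimum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved that a sign-changing radial standing wave of the nonlinear Schrödinger equation is never linearly stable, if linear stability includes positivity of the Krein signatures and nondegeneracy of the generalized kernel. We give a short, self-contained proof under the same hypotheses. Its main step uses only Rellich's compactness theorem and the minimum principle for one harmonic function. Threshold resonances and embedded eigenvalues are allowed and need no separate treatment.

## 1. The theorem

Consider $iu_t+\Delta u+\beta(|u|^2)u=0$ on $\mathbb R^3$ under the hypotheses of [1].

* **(H1)** There is a $C^1$ map $\omega\mapsto\phi_\omega$, from an open subinterval of $(0,\infty)$ into the real radial functions in $H^1(\mathbb R^3)$, such that $-\Delta\phi_\omega+\omega\phi_\omega=\beta(\phi_\omega^2)\phi_\omega$.
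* **(H2)** $\beta\in C^1(\mathbb R,\mathbb R)$ and $\beta(0)=0$.
* **(H3)** For some $1<p<5$, we have $|\frac{d^k}{ds^k}\beta(s^2)|\le C|s|^{p-k-1}$ for $|s|\ge1$ and $k=0,1$.

Fix $\omega$. Write $\phi=\phi_\omega$, $\gamma=\beta'(\phi^2)\phi^2$ and $D=-\Delta+\omega-\beta(\phi^2)-\gamma$. The linearization at $e^{i\omega t}\phi$ is
$$
H_\omega=\begin{pmatrix}D&-\gamma\\ \gamma&-D\end{pmatrix}
$$
on $L^2(\mathbb R^3;\mathbb C^2)$, with domain $H^2$. Let $\sigma_3=\operatorname{diag}(1,-1)$ and $\Phi=(\phi,\phi)$. Following [1, Definition 2.3], call $\phi$ **linearly stable** if:

* **(S1)** $\sigma(H_\omega)\subset\mathbb R$.
* **(S2)** Every eigenvalue $\lambda>0$ is semisimple, and each of its eigenvectors $\xi$ satisfies $\langle\sigma_3\xi,\xi\rangle>0$.
* **(S3)** The generalized kernel $N_g(H_\omega)=\bigcup_k\ker H_\omega^k$ is spanned by $\sigma_3\Phi$, $\partial_\omega\Phi$, $\partial_j\Phi$ and $x_j\sigma_3\Phi$, for $j=1,2,3$.

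**Theorem 1.** *Assume (H1)–(H3). If $\phi$ changes sign, then it is not linearly stable. In fact, a linearly stable $\phi$ is a monotone function of $|x|$.*

The first assertion is the main theorem of Cuccagna [1, Theorem 1.1].

### Earlier proofs

The difficulty is to deduce positivity of the linearized energy from information about eigenvectors alone. The operator $H_\omega$ is not self-adjoint and has continuous spectrum. Two routes are known.

1. **Scattering theory.** Cuccagna proves that the energy is nonnegative on the continuous spectral subspace. When $\pm\omega$ are neither eigenvalues nor resonances, he takes this from the wave operator theory of Cuccagna, Pelinovsky and Vougalter [2]. Otherwise he perturbs the operator and treats three types of threshold singularity, using the Jensen–Kato expansions of [3]. See [1, §§2 and 5].

2. **Pontryagin's invariant subspace theorem** [4]. The shortest earlier route I know uses this theorem, or the index formulas based on it. These were developed by Grillakis [5], Kapitula, Kevrekidis and Sandstede [6], Chugunova and Pelinovsky [7], and Lin and Zeng [8]. This route can avoid threshold analysis, but the difficulty then lies in Pontryagin's theorem. Its proof in [7] takes a Cayley transform, parametrizes maximal nonpositive subspaces by contractions, and applies a fixed point theorem on a weakly compact ball of operators.

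There are also index proofs that assume a basis of generalized eigenvectors, discussed in [8, §1]. They do not apply here.

### What is new

The contribution is the proof of Lemma 2 below, which replaces both routes. We observe that
$$
z\longmapsto \operatorname{Im}z\cdot\big(\text{energy of }(H_\omega-z)^{-1}g\big)
$$
is harmonic in the upper half-plane. To apply the minimum principle, we need to estimate it only where it is negative. There, compactness gives a bound that is uniform up to the real axis.

The proof therefore needs no spectral decomposition, wave operators, threshold expansions, fixed point theorem, index count or decay rate for $\phi$. It is complete in Sections 2–4 and uses no result from the references.

Section 5 adds the version for radial perturbations, which is the form obtained in Cuccagna's proof. The conditional orbital instability results in [1, §§3–4] are separate theorems with further hypotheses, and are not reproved here.

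## 2. Notation

Inner products are linear in the first argument, and $\|\cdot\|$ is the $L^2$ norm.

We recall the standard fact that $\phi\in H^2$. The kernel of $(-\Delta+\omega)^{-1}$ lies in $L^s$ for $1\le s<3$, and $|\beta(\phi^2)\phi|\le C(|\phi|+|\phi|^p)$. If $\phi\in L^r$ with $r\ge6$, Young's inequality therefore lowers $1/r$ by any amount less than $(5-p)/6$. Finitely many steps give $\phi\in L^\infty$, and the equation then gives $\phi\in H^2$. In particular, $\phi$ is continuous and tends to zero at infinity.

Set
$$
V_-=\beta(\phi^2),\qquad V_+=\beta(\phi^2)+2\gamma,\qquad L_\pm=-\Delta+\omega-V_\pm .
$$
The potentials $V_\pm$ are real, bounded, and tend to zero at infinity. Let $q_\pm$ be the quadratic forms of $L_\pm$ on $H^1$.

The unitary substitution $\xi=(u+v,u-v)/\sqrt2$ turns $H_\omega$ and $\sigma_3$ into
$$
T(u,v)=(L_-v,L_+u),\qquad J(u,v)=(v,u).
$$
With $V=\operatorname{diag}(V_+,V_-)$, the **energy** of $f=(u,v)$ is
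$$
Q(f)=q_+(u)+q_-(v)=\|\nabla f\|^2+\omega\|f\|^2-\langle Vf,f\rangle .
$$
For $f\in H^2$ it equals $\langle JTf,f\rangle$.

If $Tf=\lambda f$, then $Q(f)=\lambda\langle Jf,f\rangle$. The map $(u,v)\mapsto(u,-v)$ reverses the sign of an eigenvalue and preserves $Q$. Hence (S1) and (S2) imply
$$
\sigma(T)\subset\mathbb R,\quad\text{and }Q(f)>0\text{ for every eigenvector }f\text{ with nonzero eigenvalue}.\tag{1}
$$
Condition (S3) becomes
$$
N_g(T)=\operatorname{span}\{\partial_\omega\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi\}\times\operatorname{span}\{\phi,x_1\phi,x_2\phi,x_3\phi\}.\tag{2}
$$

## 3. Positivity of the energy

This section uses only that $\omega>0$ and that $V_\pm$ are real, bounded, and tend to zero at infinity.

Let $S\subset L^2(\mathbb R^3)$ be a closed subspace whose orthogonal projection commutes with $\Delta$ and $V_\pm$. In our applications, $S$ consists of the functions odd in $x_1$, or of the radial functions. Throughout this section, $L_\pm$ act on $S$ and $T$ acts on $S\times S$. Property (1) passes to this restriction.

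**Lemma 2.** *Suppose $\sigma(T)\subset\mathbb R$. Let $X\subset S\times S$ be a closed subspace such that $(T-z)(X\cap H^2)=X$ whenever $\operatorname{Im}z>0$. If $Q(f)>0$ for every eigenvector $f$ of $T$ lying in $X$, then $Q\ge0$ on $X\cap H^2$.*

**Proof.** Put $M=\|V\|_\infty$.

*Step 1: compactness.* We claim that for some $c>0$,
$$
\|(T-z)f\|\ge c(1+|z|)\|f\|\quad\text{for all }z\in\mathbb C\text{ and all }f\in X\cap H^2\text{ with }Q(f)\le0.\tag{3}
$$
Otherwise there are $z_n\in\mathbb C$ and $f_n\in X\cap H^2$ with
$$
\|f_n\|=1,\qquad Q(f_n)\le0,\qquad \|(T-z_n)f_n\|\le(1+|z_n|)/n .
$$
The condition $Q(f_n)\le0$ gives
$$
\|\nabla f_n\|^2+\omega\le\langle Vf_n,f_n\rangle\le M.\tag{4}
$$
Integrating by parts, we get $|\langle Tf_n,f_n\rangle|\le\|\nabla f_n\|^2+\omega+M\le2M$. Hence $|z_n|\le 2M+(1+|z_n|)/n$, so $(z_n)$ is bounded.

Along a subsequence, $z_n\to\lambda$ and $f_n\rightharpoonup f\in X$ weakly in $H^1$. Then $Tf=\lambda f$ in distributions, so $f\in H^2$. Since $V$ tends to zero at infinity, Rellich's theorem gives $\langle Vf_n,f_n\rangle\to\langle Vf,f\rangle$. By (4) this limit is at least $\omega$, so $f\ne0$. Weak lower semicontinuity gives $Q(f)\le0$. This contradicts the hypothesis on eigenvectors and proves (3).

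*Step 2: the minimum principle.* Fix $w\in X\cap H^2$. Put $g=(T-i)w\in X$ and
$$
f_z=(T-z)^{-1}g\in X\cap H^2\qquad(\operatorname{Im}z>0).
$$
Then $f_z$ is holomorphic in $z$, and $f_i=w$. Since $Tf_z=zf_z+g$,
$$
\langle JTf_z,Tf_z\rangle=\bar z\,Q(f_z)+z\langle Jf_z,g\rangle+\langle Jg,g\rangle .
$$
The left side and the last term are real, because $J$ is self-adjoint. Taking imaginary parts gives
$$
h(z):=(\operatorname{Im}z)\,Q(f_z)=\operatorname{Im}\big(z\langle Jf_z,g\rangle\big).\tag{5}
$$
Thus $h$ is harmonic in the upper half-plane.

Wherever $h(z)<0$, estimate (3) applies to $f_z$. Since $Q(f_z)\ge-M\|f_z\|^2$, we obtain
$$
h(z)\ge-C\,\frac{\operatorname{Im}z}{(1+|z|)^2},\qquad C=M\|g\|^2/c^2 .
$$
This inequality also holds, trivially, wherever $h(z)\ge0$. For $0<\varepsilon<1$, it gives $h\ge-C\varepsilon$ on the boundary of the region $\{\operatorname{Im}z>\varepsilon,\ |z|<1/\varepsilon\}$. By the minimum principle,
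$$
Q(w)=h(i)\ge-C\varepsilon .
$$
Let $\varepsilon\to0$. ∎

Two orthogonality conditions now remove the kernel.

**Lemma 3.** *Assume (1) on $S\times S$. Suppose $a,b\in S\cap H^2$ satisfy*
$$
L_+a=0,\qquad L_-b=a,\qquad\langle a,b\rangle\ne0,\qquad\ker T\subset\mathbb Ca\times\mathbb Cb .
$$
*Then $L_+\ge0$ on $S$, and every $w\in S\cap H^1$ with $q_+(w)=0$ is a multiple of $a$.*

**Proof.** Let $X=\{(u,v)\in S\times S: u\perp b,\ v\perp a\}$. If $(g_1,g_2)=(T-z)(u,v)$, then
$$
\langle g_2,a\rangle=-z\langle v,a\rangle,\qquad
\langle g_1,b\rangle=\langle v,a\rangle-z\langle u,b\rangle .
$$
So for $\operatorname{Im}z>0$, the invertible operator $T-z$ maps $X\cap H^2$ onto $X$. Since $\langle a,b\rangle\ne0$, we also have $X\cap\ker T=\{0\}$. By (1), Lemma 2 applies.

Given $u\in S\cap H^2$, choose $t\in\mathbb C$ with $u-ta\perp b$. Then
$$
q_+(u)=q_+(u-ta)=Q(u-ta,0)\ge0 .
$$
Thus $L_+\ge0$ on $S$. A vector on which the form of a nonnegative self-adjoint operator vanishes lies in its kernel, by Cauchy–Schwarz. Hence $q_+(w)=0$ implies $(w,0)\in\ker T$, so $w\in\mathbb Ca$. ∎

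## 4. Proof of Theorem 1

Suppose $\phi\not\equiv0$ is linearly stable, and write $\phi=\phi(r)$ with $r=|x|$. Let $S$ be the space of functions odd in $x_1$, and put
$$
a=\partial_1\phi=\phi'(r)\frac{x_1}{r},\qquad b=-\tfrac12x_1\phi .
$$
By (2), $(a,0)$ and $(0,b)$ lie in the domain of $T$, so $a,b\in S\cap H^2$. The other six generators in (2) are even in $x_1$. Hence the kernel of $T$ on $S\times S$ is contained in $\mathbb Ca\times\mathbb Cb$.

Differentiating the equation for $\phi$ gives $L_+a=0$. Multiplying it by $x_1$ gives $L_-b=a$. Integration by parts gives $\langle a,b\rangle=\frac14\|\phi\|^2\ne0$. Thus Lemma 3 applies.

Consider
$$
w=\operatorname{sgn}(x_1)\,|a|=|\phi'(r)|\frac{x_1}{r}.
$$
Since $a\in H^1$ is real and has zero trace on $\{x_1=0\}$, we have $w\in S\cap H^1$. Moreover, $|w|=|a|$ and $|\nabla w|=|\nabla a|$ almost everywhere, so $q_+(w)=q_+(a)=0$.

By Lemma 3, $|\phi'|$ is a constant multiple of $\phi'$. Therefore $\phi$ is monotone in $r$. Since it tends to zero at infinity, it does not change sign. ∎

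## 5. Complement: radial perturbations

The proof above shows that stability of a sign-changing $\phi$ already fails among odd perturbations. The same lemma shows that it also fails among radial ones.

**Proposition 4.** *Assume (H1)–(H3). Suppose that the restriction of $H_\omega$ to radial functions satisfies (S1) and (S2), and has generalized kernel $\operatorname{span}\{\sigma_3\Phi,\partial_\omega\Phi\}$. Then $\phi$ does not change sign.*

**Proof.** Assume $\phi\not\equiv0$. Let $S$ be the space of radial functions and put $\psi=\partial_\omega\phi$. On $S\times S$, property (1) holds and $N_g(T)=\mathbb C\psi\times\mathbb C\phi$. We have
$$
L_-\phi=0,\qquad L_+\psi=-\phi .
$$
The second identity follows by differentiating the weak equation in $\omega$. This is permitted by (H1) and the bound $|\frac{d}{ds}(\beta(s^2)s)|\le C(1+s^4)$.

We check that $\langle\phi,\psi\rangle\ne0$. On $S$, the kernel of $L_-$ is $\mathbb C\phi$. Its range is closed, since $V_-$ is a relatively compact perturbation of the invertible operator $-\Delta+\omega$. If $\psi\perp\phi$, then $L_-y=\psi$ for some $y\in S\cap H^2$. Thus $T(0,y)=(\psi,0)$, so $(0,y)\in N_g(T)$ and $y\in\mathbb C\phi$. This gives $\psi=0$, contradicting $L_+\psi=-\phi$.

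Exchanging the two components exchanges $L_+$ and $L_-$. Apply Lemma 3 after this exchange, with $a=\phi$ and $b=-\psi$. Since $q_-(|\phi|)=q_-(\phi)=0$, the function $|\phi|$ is a multiple of $\phi$. ∎

## 6. Sources of the ideas

The statement of Lemma 2 belongs to Pontryagin's theory [4], and I claim no novelty for it. Estimate (3) is a variant of the compactness characterization of spectrum of positive type, due to Langer, Markus and Matsaev [9]; see also [10, §2]. That theory establishes positivity on the ranges of a local spectral function.

Identity (5) is a version of the classical formula for the imaginary part of a resolvent. Analytic function methods in this subject go back to [4]. The orthogonality conditions in Lemma 3 are the usual symplectic ones, and passing to an absolute value is the classical ground state argument.

What I have not found in the literature is the direct passage from (3) and (5) to positivity by the minimum principle, or the resulting elementary proof of Theorem 1.
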